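\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cX{\mathcal{X}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\gp{^{\mathrm{gp}}}
\newcommand\wt{^{\mathrm{wt}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Div}{\mathfrak{Div}}
\DeclareMathOperator{\qcoh}{\mathfrak{QCoh}}
\DeclareMathOperator{\Gr}{\mathfrak{Gr}}

\begin{document}

\title{Parabolic sheaves as graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borne and Vistoli that identifies parabolic sheaves on a logarithmic scheme with quasi-coherent sheaves on a stack of roots. Both sides are expressed through one sheaf of rings, graded by the sheaf of weights: parabolic sheaves are its modules, and roots are its invertible algebras. For non-integral monoids the original statement needs a correction, and we determine exactly when it holds.
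\end{abstract}

\maketitle

\section{Introduction}

Parabolic bundles go back to Mehta and Seshadri (\cite{MS}) in dimension one, and to Maruyama and Yokogawa (\cite{MY}) in general. Biswas (\cite{Bi}) related those with rational weights to orbifold bundles, and Borne (\cite{Bo}) recast this relation in terms of root stacks. The general form of the correspondence is due to Borne and Vistoli. With a logarithmic scheme $(X,A,L)$ and a system of denominators $A\subseteq B$ they associate a category of parabolic sheaves and a stack of roots $X_{B/A}$. Their main theorem (\cite[Theorem~6.1]{BV}) says that a natural functor $\Phi$, from quasi-coherent sheaves on $X_{B/A}$ to parabolic sheaves, is a tensor equivalence.

Their proof, which is also the one adapted in \cite[Theorem~7.3]{TV} and \cite{Ta}, ends with a brief computation with graded modules over a ring built from a chart $P\to Q$. Most of the work lies in two comparisons that are needed to reach this point.

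\begin{enumerate}[\upshape (1)]
\item Roots for $B/A$ are compared with roots for $Q/P$, and these with a quotient stack. This requires quotients and sheafifications of symmetric monoidal functors, and a description of the stack of charts (\cite[Propositions 2.4, 2.10, 3.21, 3.25, 4.13 and 4.18]{BV}).
\item Parabolic sheaves for $B/A$ are compared with parabolic sheaves for $Q/P$, through a localization of the fibered category of weights (\cite[Proposition~5.10]{BV}).
\end{enumerate}

We avoid both by forming the ring before choosing a chart. The logarithmic structure defines an algebra $\cL$ graded by the \emph{sheaf} $A\gp$, and we set
\[
R=\cL\otimes_{\cO_X[A]}\cO_X[B].
\]
By the universal property of the tensor product, a parabolic sheaf is a graded $R$-module, and a root is a graded $R$-algebra that is invertible in each degree. The theorem thus becomes a statement on graded rings in which monoids play no role (Proposition~\ref{prop:general}). To prove that statement we replace the grading sheaf with a free abelian group mapping onto it, which reduces it to the description of sheaves on a quotient by a torus. The change of grading is an extension of scalars. Hence it can be checked on stalks, it applies to modules and algebras at once, and it respects tensor products. Charts serve only to show that the graded pieces of $R$ are quasi-coherent. We take the definitions from \cite{BV}, but use none of the results proved there.

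One point in the statement requires care. In \cite{BV} the sheaf $B$ is not assumed to be integral, and in this generality the theorem is false: the category of parabolic sheaves may have no unit object (Example~\ref{ex:counter}). We prove it for all integral $B$, with no hypothesis of saturation or torsion-freeness and none on $X$. We also prove it for arbitrary $B$ whenever $\Phi(\cO)$ is a parabolic sheaf, a condition that we make explicit (Theorem~\ref{thm:main}). As this condition is part of the conclusion, the proof covers every case in which the original statement is true.

Several ingredients are borrowed. The functor $\Phi$, the analogue of $R$ for a chart, and the reading of the parabolic axioms as module axioms in the presence of a chart are from \cite[Remark~4.14 and Section~6]{BV}. Algebras indexed by a sheaf, and the algebra $\cL$, are due to Lorenzon (\cite{Lo}; see also \cite[Section~2]{Sc}). Our invertible algebras are strongly graded in the sense of Dade (\cite{Da}). The change of grading is a sheaf version of the device used to define Cox rings when the class group has torsion (\cite{BH}, \cite[Section~1.4]{ADHL}).

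\subsection*{Description of contents}
Section~\ref{sec:prelim} introduces graded sheaves and the change of grading. In Section~\ref{sec:stack} we attach a stack to a graded algebra and describe its quasi-coherent sheaves. Section~\ref{sec:roots} expresses roots and parabolic sheaves in terms of $R$, and computes $R$ in a chart. The main theorem is deduced in Section~\ref{sec:main}, most of which concerns non-integral monoids only.

\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Conventions}
Monoids, groups and rings are commutative. For a monoid $P$ we write $\iota\colon P\to P\gp$ for the canonical map, and $z^p$ for the element of $\ZZ[P]$ given by $p\in P$. The monoid is \emph{integral} if $\iota$ is injective, and \emph{sharp} if $0$ is its only invertible element. The \emph{kernel} of a homomorphism is the preimage of $0$. If $H\subseteq P$ is a submonoid, $P/H$ is the universal quotient in which $H$ vanishes. Thus $(P/H)\gp$ is the quotient of $P\gp$ by the subgroup generated by $\iota H$, and $\ZZ[P/H]=\ZZ[P]/(z^h-1: h\in H)$.

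Sheaves on a scheme are taken on the small \'etale site, and stalks at geometric points. A quasi-coherent sheaf on a category $\cX$ fibered in groupoids over schemes is a family of quasi-coherent sheaves, one on $T$ for each object of $\cX(T)$, with transitive pullback isomorphisms. These form a category $\qcoh\cX$.

\subsection{Graded sheaves}
Let $\Gamma$ be a sheaf of groups on a scheme $X$.

\begin{definition}
A \emph{$\Gamma$-graded module} is an $\cO_X$-module $E$ with a submodule $E_v\subseteq E|_U$ for each \'etale $U\to X$ and each $v\in\Gamma(U)$, compatibly with restriction, such that
\[
E_x=\bigoplus_{v\in\Gamma_x}(E_v)_x
\]
at each geometric point $x$. It is \emph{degreewise quasi-coherent} if all the pieces $E_v$ are quasi-coherent.
\end{definition}

Any family of $\cO_U$-modules $E_v$ with transitive restriction isomorphisms comes from a unique graded module, the sheafification of $U\mapsto\bigoplus_{v\in\Gamma(U)}E_v(U)$. Linear and bilinear maps can likewise be given piece by piece. For a constant sheaf $\Gamma$ we recover the usual notion of grading.

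Graded algebras, graded modules over them and the shifts $E[v]_w=E_{v+w}$ are defined as usual, and homomorphisms preserve degrees. We denote by $\Gr R$ the abelian category of degreewise quasi-coherent graded modules over a graded algebra $R$.

Tensor products and cokernels inherit gradings. A homomorphism $\Gamma\to\Gamma'$ turns a $\Gamma$-grading into a $\Gamma'$-grading. The pullback $t^*E$ along $t\colon T\to X$ is graded by $t^{-1}\Gamma$, with $(t^*E)_v=t^*(E_v)$ when $v$ comes from $\Gamma$. In all these cases one grades the stalks in the usual way, and gives a section degree $v$ if all its germs have degree $v$. A homogeneous germ then extends to a homogeneous section, because finitely many degrees that agree at a point agree near it.

\begin{definition}
A graded $\cO_X$-algebra $\Lambda$ is \emph{invertible} if $\cO_X\to\Lambda_0$ is an isomorphism and each $\Lambda_v$ locally contains a unit of $\Lambda$.
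\end{definition}

In this case such a unit is a basis of $\Lambda_v$, and multiplication by it identifies $N_0$ with $N_v$ for any graded $\Lambda$-module $N$. So $N\mapsto N_0$ is an equivalence from graded $\Lambda$-modules to $\cO_X$-modules, with quasi-inverse $F\mapsto F\otimes_{\cO_X}\Lambda$. It commutes with tensor products and pullbacks, since its quasi-inverse does.

\subsection{Change of grading}

\begin{lemma}\label{lem:periods}
Let $S$ be a ring graded by a group $G$, let $K\subseteq G$ be a subgroup, and let $k\mapsto e_k$ be a homomorphism $K\to S^*$ with $e_k$ of degree $k$. Let $I$ be the ideal generated by the $e_k-1$. For every graded $S$-module $N$, the quotient $N/IN$ is graded by $G/K$, and the maps $N_g\to(N/IN)_{g+K}$ are bijective.
\end{lemma}

\begin{proof}
The group $K$ acts on $N$ through the $e_k$, and $N/IN$ is the module of coinvariants. This action permutes the summands of $\bigoplus_{k\in K}N_{g+k}$ simply transitively.
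\end{proof}

Let $G$ be a group, and let $\gamma\colon G\to\Gamma(X)$ be a homomorphism such that $G\to\Gamma_x$ is surjective for all $x$. With a $\Gamma$-graded module $E$ we associate the $G$-graded module
\[
E^\gamma=\bigoplus_{g\in G}E_{\gamma(g)}.
\]
This construction commutes with pullback, and summation gives a map $E^\gamma\to E$. If $R$ is a graded algebra, so is $R^\gamma$, and $R^\gamma\to R$ is a ring homomorphism.

\begin{proposition}\label{prop:regrade}
The functor $E\mapsto E^\gamma$ is a tensor equivalence from $\Gamma$-graded $R$-modules to $G$-graded $R^\gamma$-modules, with quasi-inverse $N\mapsto N\otimes_{R^\gamma}R$. It induces equivalences between $\Gr R$ and $\Gr R^\gamma$, and between invertible $R$-algebras and invertible $R^\gamma$-algebras.
\end{proposition}

\begin{proof}
We check on stalks that the natural maps
\[
N\longrightarrow(N\otimes_{R^\gamma}R)^\gamma
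\qquad\text{and}\qquad
E^\gamma\otimes_{R^\gamma}R\longrightarrow E
\]
are isomorphisms. Let $K$ be the kernel of $G\to\Gamma_x$. For $k\in K$ the part of degree $k$ of $R^\gamma_x$ is a copy of $(R_0)_x$; let $e_k$ be its element $1$. By Lemma~\ref{lem:periods}, summation induces an isomorphism $E^\gamma_x/IE^\gamma_x\simeq E_x$. In particular
\begin{equation}\label{eq:stalk}
R_x=R^\gamma_x/(e_k-1:k\in K).
\end{equation}
Hence the stalk of $N\otimes_{R^\gamma}R$ is $N_x/IN_x$. So the second map is an isomorphism, and by the Lemma again so is the first.

Extension of scalars is symmetric monoidal, so this is a tensor equivalence. When $N$ and $E$ are algebras both maps are multiplicative, so graded algebras correspond. Finally, quasi-coherence and invertibility are local conditions on the pieces, and every section of $\Gamma$ is locally of the form $\gamma(g)$.
\end{proof}

\section{Stacks of invertible algebras}\label{sec:stack}

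\begin{definition}
Let $R$ be a $\Gamma$-graded algebra on $X$. We denote by $\pi\colon\cX_R\to X$ the fibered category whose fiber over $t\colon T\to X$ is the groupoid of invertible $t^{-1}\Gamma$-graded $\cO_T$-algebras $\Lambda$ equipped with a homomorphism of graded algebras $t^*R\to\Lambda$.
\end{definition}

For $v\in\Gamma(U)$, the pieces $\Lambda_v$ form an invertible sheaf on $\cX_R\times_XU$, which we also call $\Lambda_v$. For a quasi-coherent sheaf $F$ on $\cX_R$ and a graded $R$-module $E$ we set
\begin{equation}\label{eq:functors}
(\Phi F)_v=\pi_*(F\otimes\Lambda_v),
\qquad
(\Psi E)_{(t,\Lambda)}=(t^*E\otimes_{t^*R}\Lambda)_0 .
\end{equation}
The maps $R_w\to\pi_*\Lambda_w$ make $\Phi F$ a graded $R$-module. Each of the three operations that define $\Psi$ commutes with pullbacks and tensor products. So $\Psi E$ is a family of $\cO$-modules with transitive pullback isomorphisms, and $\Psi$ is symmetric monoidal.

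We will use the following standard facts on the torus $\gm^n$. An action on a scheme $Y=\spec_XS$ affine over $X$ is a $\ZZ^n$-grading of $S$, and equivariant quasi-coherent sheaves on $Y$ are graded quasi-coherent $S$-modules (\cite[I, 4.7.3]{SGA3}). Torsors over a scheme $T$ are the spectra of invertible $\ZZ^n$-graded $\cO_T$-algebras (\cite[VIII, 4.1]{SGA3}); thus $\cX_S=[Y/\gm^n]$. Lastly, equivariant quasi-coherent sheaves on $Y$ are equivalent to quasi-coherent sheaves on $[Y/\gm^n]$, by pulling back to each torsor and taking invariants (\cite[Tag 06WT]{St}). This equivalence is precisely $\Psi\colon\Gr S\to\qcoh\cX_S$.

\begin{proposition}\label{prop:general}
Assume that $\Gamma$ is locally generated by finitely many sections, and that $R$ is degreewise quasi-coherent. Then $\Phi$ and $\Psi$ are quasi-inverse tensor equivalences between $\qcoh\cX_R$ and $\Gr R$. Moreover, the natural map $R\to\Phi(\cO)$ is an isomorphism.
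\end{proposition}

\begin{proof}
We first show that $\Gr R$ is closed under $\otimes_R$ and that $\Psi$ gives an equivalence $\Gr R\to\qcoh\cX_R$. Graded modules are sheaves, so they glue along an \'etale cover $\{U_i\to X\}$. So do quasi-coherent sheaves on $\cX_R$, since one can glue on each $T$ along $\{T\times_XU_i\to T\}$. As $\Psi$ commutes with restriction, we may assume that there is a homomorphism $\gamma\colon\ZZ^n\to\Gamma(X)$ that is surjective on stalks.

The algebra $S=R^\gamma$ is quasi-coherent. By Proposition~\ref{prop:regrade} on $X$, the functor $E\mapsto E^\gamma$ is an equivalence $\Gr R\simeq\Gr S$, and $\Gr R$ is closed under tensor products because $\Gr S$ is. By the same Proposition on each $T$, the functor $\Lambda\mapsto\Lambda^\gamma$ is an equivalence $\cX_R\simeq\cX_S$, and
\[
(t^*E\otimes_{t^*R}\Lambda)_0\simeq(t^*E^\gamma\otimes_{t^*S}\Lambda^\gamma)_0 .
\]
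This identifies the functor $\Psi$ for $R$ with the functor $\Psi$ for $S$, which is an equivalence.

It remains to identify the quasi-inverse, for arbitrary $X$. If $v\in\Gamma(U)$, then $\Psi(R|_U[-v])=\Lambda_{-v}$. Since $\Psi$ is fully faithful over $U$, we get
\[
E_v(U)=\Hom(R|_U[-v],E|_U)\simeq\Hom(\Lambda_{-v},\Psi(E|_U))=(\Phi\Psi E)_v(U),
\]
naturally in $E$ and $U$. These bijections are $R$-linear, because $\Psi$ carries multiplication by a homogeneous section of $R$ to multiplication by its image in $\Lambda$. So $E\simeq\Phi\Psi E$. As $\Psi$ is an equivalence, $\Phi$ takes values in $\Gr R$ and is quasi-inverse to $\Psi$. For $E=R$ the isomorphism sends $1$ to $1$, which gives the last assertion.
\end{proof}

\section{Stacks of roots and parabolic sheaves}\label{sec:roots}

\subsection{Deligne--Faltings structures}
Let $\Div_X$ be the stack in groupoids on the \'etale site of $X$ whose objects are invertible sheaves with a section. A \emph{Deligne--Faltings structure} $(A,L)$ consists of a sheaf of monoids $A$ and a symmetric monoidal functor $L\colon A\to\Div_X$, written $a\mapsto(L_a,\sigma_a)$, such that $a=0$ whenever $\sigma_a$ is nowhere vanishing (\cite[Definition~3.1]{BV}).

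\begin{lemma}\label{lem:dictionary}
Let $A$ be any sheaf of monoids. Consider the groupoid of pairs $(\cL,\sigma)$, where $\cL$ is an invertible $A\gp$-graded algebra and $\sigma\colon\cO_X[A]\to\cL$ is a homomorphism of graded algebras. Sending such a pair to $a\mapsto(\cL_{\iota a},\sigma(z^a))$ gives an equivalence with the groupoid of symmetric monoidal functors $A\to\Div_X$.
\end{lemma}

\begin{proof}
To give $\sigma$ is to give sections of the $\cL_{\iota a}$ that are multiplicative in $a$, so we may forget the sections on both sides. A symmetric monoidal functor $a\mapsto L_a$ with values in invertible sheaves amounts to an extension of $A$ by $\cO_X^*$, that is, a sheaf of monoids $M\supseteq\cO_X^*$ on which $\cO_X^*$ acts freely with quotient $A$. The sections of $M$ are the pairs $(a,\ell)$ with $\ell$ a basis of $L_a$. In the same way, an invertible $A\gp$-graded algebra amounts to an extension $N$ of $A\gp$ by $\cO_X^*$.

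Given $N$, its pullback $N|_A$ is an extension of $A$. Given $M$, the map $\cO_X^*\to M\gp$ has cokernel $A\gp$, and it is injective because $\lambda m=m$ forces $\lambda=1$. So $M\gp$ is an extension of $A\gp$. The natural maps $M\to M\gp|_A$ and $(N|_A)\gp\to N$ are morphisms of $\cO_X^*$-torsors, hence isomorphisms.
\end{proof}

This equivalence commutes with pullback along morphisms of schemes, which on both sides is performed piece by piece.

\subsection{Systems of denominators}
A \emph{chart} for a sheaf of monoids $A$ is a homomorphism $P\to A(X)$, with $P$ finitely generated, that identifies each stalk $A_y$ with the quotient of $P$ by the kernel of $P\to A_y$. The sheaf $A$ is \emph{coherent} if it is sharp and has charts \'etale locally. A \emph{system of denominators} $B/A$ is an inclusion $A\subseteq B$ of coherent sheaves of monoids such that every element of each $B_x$ has a positive multiple in $A_x$ (\cite[Definitions 3.12, 3.13 and 4.3]{BV}).

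From now on we fix a Deligne--Faltings structure $(A,L)$ with $A$ coherent, and a system of denominators $B/A$. Let $(\cL,\sigma)$ correspond to $L$, and define the $B\gp$-graded algebra
\[
R=\cL\otimes_{\cO_X[A]}\cO_X[B].
\]

\subsection{Stacks of roots}
An object of the \emph{stack of roots} $X_{B/A}$ over $t\colon T\to X$ is a symmetric monoidal functor $t^{-1}B\to\Div_T$, together with an isomorphism $\alpha$ from $t^*L$ to its restriction to $t^{-1}A$ (\cite[Definition~4.16]{BV}).

\begin{proposition}\label{prop:roots}
There is a canonical equivalence $X_{B/A}\simeq\cX_R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dictionary}, the functor $t^{-1}B\to\Div_T$ amounts to an invertible $t^{-1}B\gp$-graded algebra $\Lambda$ with a homomorphism $\cO_T[t^{-1}B]\to\Lambda$. By the same Lemma, $\alpha$ amounts to a multiplicative family of isomorphisms $(t^*\cL)_u\simeq\Lambda_u$, for $u$ in $t^{-1}A\gp$, preserving the images of the $z^a$. This is the same as a homomorphism of graded $\cO_T[t^{-1}A]$-algebras $t^*\cL\to\Lambda$. Indeed, such a homomorphism preserves units, so it maps $(t^*\cL)_u$ isomorphically onto $\Lambda_u$. The two homomorphisms together amount to a homomorphism $t^*R\to\Lambda$.
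\end{proof}

\subsection{Parabolic sheaves}
The fibered category of weights $B\wt$ has as objects the local sections of $B\gp$, with one arrow $v\to v+\iota b$ for each section $b$ of $B$. A \emph{parabolic sheaf} (\cite[Definitions 5.6 and 5.8]{BV}) is a cartesian functor $v\mapsto E_v$, $b\mapsto E_b$ from $B\wt$ to quasi-coherent sheaves, with isomorphisms
\[
\rho_{u,v}\colon E_{u+v}\simeq\cL_u\otimes E_v\qquad(u\in A\gp,\ v\in B\gp)
\]
compatible with restriction and subject to four conditions. If we write $\ell\cdot e$ for $\rho_{u,v}^{-1}(\ell\otimes e)$, these conditions are
\begin{enumerate}[\upshape (i)]
\item $E_a(e)=\sigma_a\cdot e$ for $a\in A$;
\item $E_b(\ell\cdot e)=\ell\cdot E_b(e)$ for $b\in B$;
\item $(\ell\ell')\cdot e=\ell\cdot(\ell'\cdot e)$;
\item $1\cdot e=e$.
\end{enumerate}
Morphisms are natural transformations commuting with $\rho$. The tensor product is defined in \cite[5.3]{BV} by adjunction with the internal Hom, whose piece of degree $v$ is the sheaf of morphisms $E'\to E''[v]$. (These sheaves need not be quasi-coherent, but morphisms into the internal Hom make sense regardless.)

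\begin{proposition}\label{prop:parabolic}
The category of parabolic sheaves is canonically equivalent to $\Gr R$, and the adjunction defining its tensor product is the universal property of $\otimes_R$.
\end{proposition}

\begin{proof}
A cartesian functor from $B\wt$ to quasi-coherent sheaves is a degreewise quasi-coherent graded $\cO_X[B]$-module, with $z^b$ acting as $E_b$. Conditions (iii) and (iv) say that $\rho^{-1}$ is an action of $\cL$. Conversely, for any graded action of $\cL$ the maps $\cL_u\otimes E_v\to E_{u+v}$ are isomorphisms, since $\cL_u$ is locally generated by a unit. Condition (ii) says that the actions of $\cL$ and $\cO_X[B]$ commute, and (i) that they agree on $\cO_X[A]$. So they amount to an action of $R$, and morphisms are $R$-linear maps. Finally, a morphism from $E$ to the internal Hom of $E'$ and $E''$ is a graded $R$-bilinear map $E\times E'\to E''$.
\end{proof}

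Under these two identifications, the functor $\Phi$ of \eqref{eq:functors} is the one defined in \cite[Section~6]{BV}.

\subsection{Charts}\label{subsec:charts}
Fix a geometric point $x$, and set $P=A_x\subseteq Q=B_x$. We claim that, after replacing $X$ with an \'etale neighborhood of $x$, there is a chart $Q\to B(X)$ that induces the identity at $x$ and restricts to a chart $P\to A(X)$.

Take any chart $Q'\to B(X)$. Since $B_x$ is sharp, a sum of generators of $Q'$ vanishes at $x$ only if each term does, so the kernel of $Q'\to B_x$ is finitely generated. After shrinking $X$ this kernel vanishes in $B(X)$, and the chart factors through a chart $Q\to B(X)$. Do the same for $A$, and shrink $X$ until the two charts agree on a finite set of generators of $P$. This proves the claim.

Let $\delta\colon P\gp\to A\gp(X)$ and $\gamma\colon Q\gp\to B\gp(X)$ be the induced maps; they are surjective on stalks. Define $\cO_X[P]\to\cL^\delta$ by sending $z^p$ to $\sigma_p$, placed in degree $\iota p$. Then
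\[
S=\cL^\delta\otimes_{\cO_X[P]}\cO_X[Q]
\]
is a quasi-coherent $Q\gp$-graded algebra. The evident map $S\to R$ sends $S_w$ into $R_{\gamma(w)}$, so it defines a graded homomorphism $S\to R^\gamma$.

\begin{proposition}\label{prop:chart}
Let $y$ be a geometric point, and let $H$ be the kernel of $Q\to B_y$. Then $z^h$ is a unit of $S_y$ for all $h\in H$. The map $S_y\to R^\gamma_y$ is surjective, and its kernel is generated by the elements $z^h-z^{h'}$ with $h,h'\in H$ and $\iota h=\iota h'$ in $Q\gp$.
\end{proposition}

\begin{proof}
Since $A_y\subseteq B_y$, the kernel of $P\to A_y$ is $P\cap H$, and its image generates the kernel of $P\gp\to A_y\gp$. For $p\in P\cap H$, the element $z^p$ of $\cL^\delta_y$ is the unit $e_{\iota p}$ of \eqref{eq:stalk}. Hence
\[
\cL_y=\cL^\delta_y/(z^p-1:p\in P\cap H).
\]
As $\ZZ[B_y]=\ZZ[Q]/(z^h-1:h\in H)$ and $P\to A_y$ is surjective, it follows that
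\[
R_y=S_y/(z^h-1:h\in H).
\]
Each $h\in H$ has a positive multiple in $P\cap H$, so $z^h$ is a unit.

Let $\overline S$ be the quotient of $S_y$ by the elements $z^h-z^{h'}$ of the statement. In $\overline S$ the unit $z^h$ depends only on $\iota h$. So $\iota h\mapsto z^h$ extends to a homomorphism $K\to\overline S{}^*$, where $K\subseteq Q\gp$ is the subgroup generated by $\iota H$. Since $Q\gp/K=B_y\gp$, Lemma~\ref{lem:periods} shows that $\overline S_w\to(R_{\gamma(w)})_y$ is bijective for all $w\in Q\gp$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a scheme with a coherent Deligne--Faltings structure $(A,L)$ and a system of denominators $B/A$.
\begin{enumerate}[\upshape (a)]
\item If $B$ is integral, then $\Phi$ is a tensor equivalence of abelian categories from $\qcoh X_{B/A}$ to the category of parabolic sheaves with denominators in $B/A$.
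\item For arbitrary $B$, the same conclusion holds as soon as $\Phi(\cO)$ is a parabolic sheaf, that is, as soon as the sheaves $\pi_*\Lambda_v$ are quasi-coherent. This happens if and only if the following condition is satisfied.
\begin{itemize}
\item[$(*)$] For each geometric point $x$ and all $b,b'\in B_x$ with $\iota b=\iota b'$, the element $z^b-z^{b'}$ of $R_x$ is killed by a power of $z^{b+b'}$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
The sheaf $B\gp$ is locally generated by finitely many sections. So, by Propositions \ref{prop:general}, \ref{prop:roots} and~\ref{prop:parabolic}, the conclusion holds whenever $R$ is degreewise quasi-coherent. This can be checked near each point $x$, with the notation of (\ref{subsec:charts}). If $B$ is integral then so is $Q$, and Proposition~\ref{prop:chart} gives $R^\gamma\simeq S$, which is quasi-coherent. This proves~(a).

\smallskip

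For (b), consider the pairs $b\neq b'$ in $Q$ with $\iota b=\iota b'$. Given an exponent $n=n(b,b')\geq0$ for each pair, let $J\subseteq\ZZ[Q]$ be the homogeneous ideal generated by the elements
\[
z^{n(b+b')}(z^b-z^{b'}).
\]
It is finitely generated, because $\ZZ[Q]$ is noetherian. By Proposition~\ref{prop:chart} we have $S_x=R_x$, and $JS$ contains the kernel of the surjection $S\to R^\gamma$, whatever the exponents. If $(*)$ holds, choose them so that $JS_x=0$. Then $JS=0$ near $x$, so that again $R^\gamma\simeq S$ there. Hence $(*)$ implies that $\Phi$ is a tensor equivalence, and in particular that $\Phi(\cO)$ is parabolic.

Conversely, assume that the $R$-algebra $C=\Phi(\cO)$ is degreewise quasi-coherent; we must prove $(*)$. Given a pair $b,b'$, let $a\in P$ be a positive multiple of $b+b'$. On the open set where $\sigma_a$ does not vanish we have $a=0$, hence $b=b'=0$ by sharpness. So the section $z^b-z^{b'}$ of the quasi-coherent sheaf $C_{\iota b}$ vanishes there, and near $x$ it is killed by a power of $\sigma_a=z^a$. We can therefore choose the exponents so that $JC_x=0$.

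Let $J'$ be the ideal obtained by raising each exponent by one, and set $R'=R/J'R$. By Proposition~\ref{prop:regrade} we have $R'^\gamma=R^\gamma/J'R^\gamma=S/J'S$, so Proposition~\ref{prop:general} applies to $R'$. By its last assertion, pulling back sections along $\cX_{R'}\to\cX_R$ gives a homomorphism of $R$-algebras $C\to R'$. Thus $JR'_x=0$, which gives
\[
JR_x=J'R_x\subseteq\mathfrak q\,JR_x,
\]
where $\mathfrak q\subseteq\ZZ[Q]$ is generated by the $z^q$ with $q\neq0$. Each such $q$ has a nonzero multiple $p\in P$, and $\sigma_p$ vanishes at $x$. So some power of $\mathfrak q$ maps into $\mathfrak m_xR_x$, where $\mathfrak m_x\subseteq\cO_{X,x}$ is the maximal ideal, and $JR_x=\mathfrak m_xJR_x$.

Now $JR_x$ is a finite graded $\cL_x$-module, because $\ZZ[Q]$ is finite over $\ZZ[P]$. Also, $P\gp\to Q\gp$ is injective, since an equality $p+q=p'+q$ persists when $q$ is replaced with a positive multiple lying in $P$. Hence each homogeneous part of $JR_x$ is finite over $\cO_{X,x}$. Nakayama's lemma gives $JR_x=0$, which proves $(*)$.
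\end{proof}

The hypothesis in (b) cannot be dropped, even when the stalks of $A$ are free.

\begin{example}\label{ex:counter}
Let $Q$ be the monoid with generators $b$, $b'$, $c$ and relations
\[
2b=2b',\qquad b+c=b'+c.
\]
The map $Q\to\NN^2$ sending $b$ and $b'$ to $(1,0)$ and $c$ to $(0,1)$ shows that $Q$ is sharp, and that $2b$ and $c$ generate a submonoid $P\simeq\NN^2$. On $X=\spec\mathbb C[s]$, let $(A,L)$ come from the logarithmic structure with chart $2b\mapsto s$, $c\mapsto0$. Let $B$ be the quotient of the constant sheaf $Q$ obtained by killing $b$ and $b'$ over the open set $s\neq0$. The stalk of $A\to B$ is $P\subseteq Q$ at the origin $x$, and the identity of $\NN c$ elsewhere. So $B/A$ is a system of denominators.

In $\cL_x$ we have $z^c=0$ and $z^{2b}=su$ with $u$ a unit. Writing $\xi=z^b$ and $\eta=z^{b'}$, we get
\[
R_x=\cL_x[\xi,\eta]/(\xi^2-su,\ \eta^2-su),
\]
which is free over $\cL_x$ with basis $1,\xi,\eta,\xi\eta$. Since $\iota b=\iota b'$ and $(\xi\eta)^2=s^2u^2$ is not a zero divisor, $(*)$ fails.

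In fact no functor can be a tensor equivalence here, because the category of parabolic sheaves has no unit object. Suppose that $I$ were one. Each $R/s^nR$ is a parabolic sheaf, its pieces being modules on the finite scheme $s^n=0$, and so $I/s^nI\simeq R/s^nR$. Choose $e\in(I_0)_x$ that generates $I_x$ modulo $s$. For each $n\geq1$ it generates $I_x/s^nI_x$, hence is a basis of it over $R_x/s^nR_x$. Therefore $s^{n-1}(\xi-\eta)e\neq0$ for all $n$. On the other hand, $(\xi-\eta)e$ is the germ of a section of the quasi-coherent sheaf $I_{\iota b}$ that vanishes where $s\neq0$, since $\xi=\eta=1$ there. So it is killed by a power of $s$, a contradiction.

The argument of \cite{BV} breaks down in the passage to a chart. The algebra $S$ is a parabolic sheaf for $Q/P$ on which $\xi$ and $\eta$ act differently over $s\neq0$. Thus, contrary to \cite[Proposition~5.10]{BV}, it does not come from a parabolic sheaf for $B/A$.
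\end{example}

\end{document}
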